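\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ed}{{\rm d}}
\newcommand{\w}{\wedge}
\newcommand{\lhk}{\mathbin{\lrcorner}}
\newcommand{\ol}{\overline}
\newcommand{\mo}{\sqrt{-1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mcc}{\mathcal C}
\newcommand{\mce}{\mathcal E}
\newcommand{\mch}{\mathcal H}
\newcommand{\mcu}{\mathcal U}
\newcommand{\M}[1]{M^{(#1)}}
\newcommand{\I}{{\rm I}}
\newcommand{\vp}{\varphi}
\newcommand{\zb}{\bar z}
\newcommand{\pb}{\bar p}
\newcommand{\Db}{\ol{D}}
\newcommand{\zetab}{\bar\zeta}
\newcommand{\etab}{\bar\eta}
\newcommand{\Eu}{\operatorname{Eu}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}[thm]{Example}
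\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Conservation laws via linear parts]{Conservation laws for the non-linear Poisson equation via the linear part of the generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox and Goertsches described the higher-order conservation laws of $u_{z\zb}=-f(u)$ when the equation is neither linear nor the Liouville equation. Up to scale there is one in weighted degree zero, at most one in each odd weighted degree, and no others, and every solution of the equations for a generating function belongs to one of them.

We give a short, self-contained proof of their theorem. A generating function is determined by the terms that are linear in the derivatives of $u$, and this bounds the dimensions. The Euler operator of one explicit quadratic expression then gives both the vanishing in even degree and the existence of the conservation law in odd degree.
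\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The elliptic equations
\begin{equation}\label{eq:PDE}
\frac{\partial^2u}{\partial z\,\partial\zb}=-f(u),\qquad u:\C\to\R,
\end{equation}
include the Gauss equations of constant mean curvature surfaces in space forms and of special Legendrian surfaces in $\mathbb S^5$. For any potential $f$, the Euclidean motions of the plane give three conservation laws. For a few potentials there are infinitely many more.

The search for these potentials began with the hyperbolic form of the equation, in the work of Dodd and Bullough \cite{DB} on polynomial conserved densities and of \v Ziber and \v Sabat \cite{ZS} on higher symmetries. For the elliptic sinh-Gordon equation, Pinkall and Sterling \cite{PS} constructed an infinite sequence of solutions of the linearized equation.

Fox and Goertsches \cite{FG} studied the space of \emph{all} conservation laws of \eqref{eq:PDE}, allowing explicit dependence on $z$ and $\zb$, within the characteristic cohomology of Bryant and Griffiths \cite{BG}. Rotations of the plane grade this space by a weighted degree $d$. Their main theorem \cite[Theorem 8.2]{FG} identifies the part of degree $d$ with a space $V_d$ of solutions of the linearized equation, and says that $\dim V_d\le1$, with $V_d=0$ for even $d\neq0$.\footnote{Numbered references to \cite{FG} are to the arXiv version.} The proof takes a normal form from the spectral sequences of \cite{BG}, refines it, and then passes through fifteen further lemmas and corollaries. These bound $\dim V_d$ by following lexicographically highest monomials, show that a certain current is nontrivial, and finally exclude even degrees by a separate argument.

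We know of no other proof. Fox \cite{Fox} uses the theorem to find all conservation laws of the Tzitzeica equation. Fox and Wang \cite{FW} prove an analogue for constant mean curvature surfaces, which, like \cite{FG}, requires determining the kernel of the antiholomorphic total derivative. For minimal Lagrangian surfaces, Wang \cite{Wang} excludes Jacobi fields of even order by a direct computation.

In this article we prove the full theorem, stated below as Theorem \ref{thm:Main}, from the definitions. Two observations shorten the argument. The first is to look at the terms of \emph{lowest degree} in the derivatives of $u$. Two commutators show that these terms must be linear, and their coefficients obey a three-term recurrence. No ordering of monomials is needed. The second is that the generating function of the current in \cite{FG} can be computed, because only its linear part has to be found. The result is the one-line formula \eqref{eq:Key}. For even $d$ it is a contradiction, and for odd $d$ it is the existence statement. The spectral sequences, the nontriviality argument and the separate parity argument are then unnecessary.

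Several ingredients come from earlier work. Proposition \ref{prop:Normal} is \cite[Proposition 6.1]{FG}, and we reprove it in the standard notation of the variational bicomplex (see for instance \cite{AK}). Pairing a solution of the linearized equation with the generator of rotations is the idea of \cite{FG}. For scaling symmetries, Anco \cite{Anco} had shown that such a pairing reproduces a given conservation law, multiplied by its weight. Lemma \ref{lem:Parts} is a version of the usual integration by parts that produces the characteristic of a conservation law \cite{Olver}. Expanding a symmetry by degree is familiar for evolution equations \cite{SW}, and differentiating it with respect to the independent variables is a standard device. Our recurrence has the same form as the determining equations for linear symmetries of the Klein--Gordon equation in the work of Opanasenko and Popovych \cite{OP}.

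The article is arranged as follows. Section \ref{sec:EDS} fixes notation. In Section \ref{sec:Normal} we show that a conservation law in normal form is determined by its generating function, and in Section \ref{sec:Undiff} we compute the generating function of an arbitrary conserved current. Neither section restricts $f$. The theorem is stated and proved in Section \ref{sec:Space}, and Section \ref{sec:Remarks} shows that its hypothesis is sharp.

\section{The EDS and its infinite prolongation}\label{sec:EDS}
Let $f:\R\to\R$ be smooth. The $k$th prolongation of the exterior differential system (EDS) for \eqref{eq:PDE} lives on $\M{k}=\C\times\R\times\C^{k+1}$, with coordinates $(z,u,p_1,\dots,p_{k+1})$, where $p_j$ stands for $\partial^ju/\partial z^j$. A function or form on $\M{\infty}$ means a smooth, complex valued one on some $\M{k}$. Put $e_0=\partial/\partial u$, $e_j=\partial/\partial p_j$ and $\bar e_j=\partial/\partial\pb_j$. The {\bf total derivatives} are\footnote{In \cite{FG}, our $p_j$, $D$ and $\Db$ are written $u_{j-1}$, $e_{-1}$ and $e_{\ol{-1}}$.}
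\[
D=\partial_z+\sum_{j\ge0}p_{j+1}e_j-\sum_{j\ge1}\ol{T^{j-1}}\,\bar e_j,\qquad T^j=D^jf,
\]
and its conjugate $\Db$. The definition is not circular, because $T^j$ is a polynomial in $p_1,\dots,p_j$ with coefficients depending only on $u$. By evaluating on the coordinates one finds
\begin{equation}\label{eq:Comm}
[D,\Db]=0,\qquad [e_j,D]=e_{j-1}\quad(j\ge1).
\end{equation}

Let $\zeta=\ed z$, and for a function $h$ let $\delta h=\ed h-(Dh)\zeta-(\Db h)\zetab$. The forms $\eta_0=\delta u$, $\eta_j=\delta p_j$ and $\etab_j$ complete $\zeta,\zetab$ to a coframe. The module $\I$ that they span generates the ideal of the EDS. We split it as
\[
\I=\I^+\oplus\I^0\oplus\I^-=\{\eta_1,\eta_2,\dots\}\oplus\{\eta_0\}\oplus\{\etab_1,\etab_2,\dots\},
\]
and write $\sigma^\pm$ for the component of $\sigma\in\I$ in $\I^\pm$. Let $J$ be the linear operator on $1$--forms that multiplies $\zeta$ and $\I^+$ by $\mo$, multiplies $\zetab$ and $\I^-$ by $-\mo$, and fixes $\eta_0$.

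Extend $\delta$ to an antiderivation of $\Lambda^*\I$ by $\delta\eta_j=\delta\etab_j=0$, and let $D$ and $\Db$ act on forms as Lie derivatives. They commute with $\delta$, so
\begin{equation}\label{eq:Structure}
D\eta_j=\eta_{j+1}\quad(j\ge0),\qquad D\etab_1=-f_u\eta_0,\qquad D\,\I^-\subset\I^0\oplus\I^-,
\end{equation}
and the conjugate relations hold for $\Db$. On $\Lambda^*\I$ we have $\ed=\zeta\w D+\zetab\w\Db+\delta$. A $2$--form in the ideal can be written uniquely as
\begin{equation}\label{eq:TwoForm}
\Phi=\zeta\w\alpha+\zetab\w\beta+\Theta,\qquad\alpha,\beta\in\I,\quad\Theta\in\Lambda^2\I,
\end{equation}
and it is closed exactly when
\begin{equation}\label{eq:Closed}
\Db\alpha=D\beta,\qquad D\Theta=\delta\alpha,\qquad\Db\Theta=\delta\beta,\qquad\delta\Theta=0.
\end{equation}

\begin{lem}\label{lem:Top}
If $\sigma\in\I$ and $D\sigma$ involves no $\eta_j$ with $j\ge2$, then $\sigma^+=0$. In particular, $Dh=0$ implies $e_jh=0$ for all $j\ge1$.
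\end{lem}
\begin{proof}
If $c\,\eta_m$ were the last nonzero term of $\sigma^+$, then $c$ would be the coefficient of $\eta_{m+1}$ in $D\sigma$. For the second claim take $\sigma=\delta h$.
\end{proof}

The unit circle acts by $(z,u,p_j)\mapsto(\lambda^{-1}z,u,\lambda^jp_j)$. A function or form has {\bf weighted degree} $d$ if pulling it back multiplies it by $\lambda^d$. Thus $p_j$ and $\eta_j$ have weighted degree $j$. The operators $\partial_z$ and $D$ raise the weighted degree by one, $\partial_{\zb}$ and $\Db$ lower it by one, $e_j$ lowers it by $j$, and conjugation reverses its sign.

\section{The normal form and its generating function}\label{sec:Normal}
The real $2$--form $\psi=-\frac{\mo}{2}(\zeta\w\eta_1-\zetab\w\etab_1)$ is defined on $\M{0}$ and has weighted degree zero. The following definitions are those of \cite{FG}.

\begin{defn}
A {\bf differentiated conservation law in normal form} is a closed $2$--form
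\[
\Phi=\eta_0\w\rho+A\psi+\Xi,
\]
where $\rho$ is a $1$--form, $A$ is a function and $\Xi\in\Lambda^2(\I^+\oplus\I^-)$. We call $A$ its {\bf generating function}. The real forms of this kind make up a space $\mcc$, and the complex ones make up $\mcc\otimes\C$. Let $\mcc_{(k)}\subset\mcc$ consist of those defined on $\M{k}$, and $\mcc_d\subset\mcc\otimes\C$ of those of weighted degree $d$.
\end{defn}

\begin{defn}
Let $V$ be the space of functions $A$ with
\[
\mce(A):=\Db DA+f_uA=0,\qquad e_0A=0,\qquad e_i\bar e_jA=0\quad(i,j\ge1),
\]
and let $V_d\subset V$ be the subspace of weighted degree $d$. Note that $V_{-d}=\ol{V_d}$.
\end{defn}

For any function $A$ put $B(A)=\sum_{1\le i<j}B^{ij}(A)\,\eta_i\w\eta_j$, where
\begin{equation}\label{eq:B}
B^{ij}(A)=-\mo\sum_{m\ge0}(-1)^{i+m}\binom{m+i-1}{m}D^me_{i+j+m}A,
\end{equation}
and define
\[
\Phi_A=-\tfrac12\,\eta_0\w J\ed A+A\psi+B(A)+\ol{B(\bar A)}.
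\]
All the sums are finite. The map $A\mapsto\Phi_A$ is linear and injective, commutes with conjugation, and preserves weighted degree.

\begin{prop}\label{prop:Normal}
If $\Phi\in\mcc\otimes\C$ has generating function $A$, then $A\in V$ and $\Phi=\Phi_A$.
\end{prop}
\begin{proof}
In the notation of \eqref{eq:TwoForm} we have $\alpha=-\frac{\mo}{2}A\eta_1+s\eta_0$ and $\beta=\frac{\mo}{2}A\etab_1+t\eta_0$ for some functions $s,t$. The coefficients of $\etab_1$, $\eta_1$ and $\eta_0$ in $\Db\alpha=D\beta$ give, in turn,
\begin{equation}\label{eq:st}
s=\tfrac{\mo}{2}DA,\qquad t=-\tfrac{\mo}{2}\Db A,\qquad\mce(A)=0.
\end{equation}
With $\theta=\delta A$, the equation $D\Theta=\delta\alpha$ now reads
\begin{equation}\label{eq:DTheta}
D\bigl(\Theta+\tfrac{\mo}{2}\eta_0\w\theta\bigr)=\mo\,\eta_1\w\theta.
\end{equation}
Write the form in parentheses as $B+C+\sum_{j=0}^m\eta_j\w\sigma_j$, where $B\in\Lambda^2\I^+$, $C\in\Lambda^2\I^-$, $\sigma_0\in\I^-$, and $\sigma_j\in\I^0\oplus\I^-$ for $j\geq1$. By \eqref{eq:Structure}, the component of the left side of \eqref{eq:DTheta} in $\eta_{m+1}\w(\I^0\oplus\I^-)$ is $\eta_{m+1}\w\sigma_m$. Hence $\sigma_m=0$ if $m\ge1$. We may therefore take $m=0$, and then $\sigma_0=\mo\,((e_0A)\eta_0+\theta^-)$. Since $\sigma_0\in\I^-$, we obtain
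\begin{equation}\label{eq:Theta}
e_0A=0,\qquad\Theta=B+C-\tfrac{\mo}{2}\eta_0\w(\theta^+-\theta^-).
\end{equation}
The coefficient of $\eta_0\w\eta_i\w\etab_j$ in $\delta\Theta=0$ is $-\mo\,e_i\bar e_jA$. Thus $A\in V$.

The component of \eqref{eq:DTheta} in $\Lambda^2\I^+$ is $DB=\mo\,\eta_1\w\theta^+$. If we write $B=\sum_{1\le i<j}B^{ij}\eta_i\w\eta_j$ and set $B^{0j}=-\mo\,e_jA$, its coefficient of $\eta_i\w\eta_{j+1}$ says that
\[
B^{ij}=-B^{i-1,j+1}-DB^{i,j+1}\qquad(1\le i<j).
\]
By Pascal's rule the functions \eqref{eq:B} satisfy the same recursion, with the same $B^{0j}$. Both families vanish for large $j$, so $B=B(A)$ by descending induction on $j$. Applying this to $\ol\Phi$ gives $C=\ol{B(\bar A)}$. Together with \eqref{eq:st} and \eqref{eq:Theta}, this shows that $\Phi=\Phi_A$.
\end{proof}

\section{Undifferentiated conservation laws}\label{sec:Undiff}
The $1$--form $G\zeta+H\zetab$ is closed modulo the ideal exactly when $\Db G=DH$. Its generating function is computed by the {\bf Euler operators}
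\[
\Eu(G)=\sum_{j\ge1}(-D)^{j-1}e_jG,\qquad\ol{\Eu}(H)=\sum_{j\ge1}(-\Db)^{j-1}\bar e_jH.
\]

\begin{lem}\label{lem:Parts}
Suppose that $\Db G=DH$, and let $A=\Eu(G)-\ol{\Eu}(H)$. Then $A\in V$, and $\Phi_A=\mo\,\ed(G\zeta+H\zetab+\gamma)$ for some $\gamma\in\I$.
\end{lem}
\begin{proof}
Put $a=\Eu(G)$ and $b=\ol{\Eu}(H)$. Repeated use of $h\eta_{j+1}=D(h\eta_j)-(Dh)\eta_j$ and of its conjugate gives $\gamma^\pm\in\I^\pm$ with
\[
(\delta G)^+=D\gamma^++a\eta_1,\qquad(\delta H)^-=\Db\gamma^-+b\etab_1.
\]
Let $\gamma=\gamma^++\gamma^-+\frac12(a+b)\eta_0$. The closed form $\Phi=\ed(G\zeta+H\zetab+\gamma)$ has the shape \eqref{eq:TwoForm}, with $\alpha=D\gamma-\delta G$ and $\beta=\Db\gamma-\delta H$. By \eqref{eq:Structure},
\[
\alpha^+=-\tfrac12A\eta_1,\qquad\beta^-=\tfrac12A\etab_1.
\]
It follows that $D\beta=\Db\alpha$ involves no $\eta_j$ with $j\ge2$, so $\beta^+=0$ by Lemma \ref{lem:Top}. In the same way $\alpha^-=0$. Hence $\mo\,\Phi$ is in normal form with generating function $A$, and Proposition \ref{prop:Normal} applies.
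\end{proof}

\begin{exam}\label{ex:q}
Take $G=-\frac12zp_1^2+\zb\int f$, where $\int f$ is a real primitive of $f$, and $H=\bar G$. The function $\Db G=(zp_1+\zb\pb_1)f+\int f$ is real, so it equals $DH$. In the proof above $a=-zp_1$, $b=\bar a$ and $\gamma^\pm=0$. Therefore
\[
q=zp_1-\zb\pb_1
\]
lies in $V_0$, and the real $1$--form $\vp_0=G\zeta+\bar G\zetab-\Re(zp_1)\eta_0$ on $\M{0}$ satisfies $\ed\vp_0=\Phi_{\mo q}$.
\end{exam}

On forms of weighted degree $d$, the Lie derivative along
\[
w=\zb\partial_{\zb}-z\partial_z+\sum_{j\ge1}j\,(p_je_j-\pb_j\bar e_j)
\]
is multiplication by $d$. As in \cite{FG}, this selects a primitive for each element of $\mcc_d$ when $d\ne0$.

\begin{defn}
For $d\ne0$ and $P\in V_d$ let $\vp_P=\frac1d\,w\lhk\Phi_P$, and let $\mch^1_d$ be the space of those $\vp_P$ for which $\Phi_P\in\mcc_d$. In weighted degree zero let $\mch^1_0=\C\vp_0$, and put $\vp_P=c\,\vp_0$ for $P=c\mo\,q$.\footnote{We have adjusted two constants of \cite{FG} so that $\ed\vp_P=\Phi_P$ holds exactly: the vector field used there is $\mo\,w$, and the coefficient of $\eta_0$ in $\vp_0$ is printed there as twice ours. We also take $\mch^1_0$ and $\mcc_0$ to be complex, as $V_0$ is.}
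\end{defn}

By Cartan's formula and Example \ref{ex:q},
\begin{equation}\label{eq:Cartan}
\ed\vp_P=\Phi_P\quad\text{whenever $\Phi_P$ is closed.}
\end{equation}

\begin{rem}
Lemma \ref{lem:Parts} also recovers the isomorphism, due to \cite{BG}, between $\mcc\otimes\C$ and the first characteristic cohomology. Send $\Phi\in\mcc\otimes\C$ to the class of any primitive. This map is onto by the lemma. If the class is zero, then $\Phi=\ed\gamma$ with $\gamma\in\I$, and Lemma \ref{lem:Top} and its conjugate give $\gamma=g\eta_0$. The coefficients of $\zeta\w\eta_1$ and $\zetab\w\etab_1$ in $\Phi$ are then equal. In a normal form they are opposite, so the generating function vanishes, and so does $\Phi$.
\end{rem}

\section{The space of conservation laws}\label{sec:Space}
Throughout this section we assume that
\begin{equation}\label{eq:Hyp}
\text{$f$ is not affine, and $f$ and $f_u$ are linearly independent.}
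\end{equation}
This is the hypothesis of \cite{FG} that the non-linear potential $f$ satisfies no first-order ODE; see \cite[Section 9]{FG} and \cite[Section 2]{Fox}.

\begin{thm}[Fox--Goertsches]\label{thm:Main}
Under the assumption \eqref{eq:Hyp}, the following hold for all $d\in\Z$ and $n\ge0$.
\begin{enumerate}
\item $V_0=\C q$. For even $d\ne0$ the space $V_d$ is zero, and for odd $d$ it has dimension at most one.
\item The maps $V_d\to\mch^1_d\to\mcc_d$ given by $P\mapsto\vp_P\mapsto\ed\vp_P$ are isomorphisms, and $\ed\vp_P=\Phi_P$.
\item $\mcc_{(2n+1)}=\mcc_{(2n)}$.
\item $\dim_\R(\mcc_{(2n+2)}/\mcc_{(2n)})=2\dim_\C V_{2n+3}\le2$.
\end{enumerate}
\end{thm}

The proof occupies Lemmas \ref{lem:Linear}--\ref{lem:Key}. We start with the part of a generating function that is holomorphic in $p=(p_1,p_2,\dots)$.

\begin{defn}
Let $\mcu_d$ be the space of functions $U(z,\zb,p)$ of weighted degree $d$ that are holomorphic in $p$, vanish at $p=0$, and have $\mce(U)$ independent of $p$.
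\end{defn}

Since $\partial_z$ and $\partial_{\zb}$ commute with $\mce$, they map $\mcu_d$ to $\mcu_{d+1}$ and $\mcu_{d-1}$ respectively. From now on \emph{degree}, without the adjective, means ordinary degree in $p$. We write $U_k$ for the part of degree $k$ in the Taylor series of $U$ at $p=0$. On functions of $(z,\zb,p)$ that are holomorphic in $p$, the operator $D$ preserves degree. For $j\geq1$ the term of lowest degree in $T^j$ is $f_up_j$, so on such functions
\begin{equation}\label{eq:Expand}
\Db=-fe_1+(\partial_{\zb}-f_uN)+(\text{terms raising the degree}),\qquad N=\sum_{j\ge1}p_je_{j+1}.
\end{equation}

Call $\mu\in\R$ {\bf admissible} if some linear functional on the span of $1,f,f_u$ sends these functions to $\mu,0,1$ respectively. If they are linearly independent, every $\mu$ is admissible. If not, then by \eqref{eq:Hyp}
\begin{equation}\label{eq:Dependent}
1=\nu f+\mu f_u\quad\text{for constants $\mu\ne0$ and $\nu\ne0$,}
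\end{equation}
and this $\mu$ is admissible. So there is always a nonzero admissible $\mu$.

\begin{lem}\label{lem:Linear}
Let $U\in\mcu_d$ be nonzero. Then its linear part is nonzero, say $U_1=\sum_{j=1}^na_jp_j$ with $a_n\ne0$. If we set the other $a_j$ equal to zero, then for every admissible $\mu$
\begin{equation}\label{eq:Rec}
\partial_za_{j+1}=\mu\,\partial_{\zb}(\partial_za_j+a_{j-1})\qquad(j\ge1).
\end{equation}
Moreover $n\ge d$, the coefficient $a_n$ is a constant multiple of $z^{n-d}$, and $a_{n-1}$ is holomorphic.
\end{lem}
\begin{proof}
Let $U_k$ be the first nonzero part of $U$, and put $Q=DU_k$. By \eqref{eq:Expand}, the part of $\mce(U)$ of degree $k$ is
\[
\partial_{\zb}Q-f\,e_1DU_{k+1}-f_u\,(NQ-U_k)=0.
\]
The coefficients of $1$, $f$ and $f_u$ here do not depend on $u$. Hence, for admissible $\mu$,
\begin{equation}\label{eq:Lowest}
(N-\mu\partial_{\zb})Q=U_k.
\end{equation}

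Suppose that $k\ge2$. We claim that $e_{j-1}U_k=0$ and $e_jQ=0$ for all $j\ge1$. For $j=1$ this holds because $U$ does not depend on $u$ and the part of $\mce(U)$ of degree $k-1$ is $-fe_1Q$. If it holds for $j$, then $De_jU_k=e_jQ-e_{j-1}U_k=0$ by \eqref{eq:Comm}. As $e_jU_k$ is homogeneous of positive degree, it vanishes by Lemma \ref{lem:Top}. Applying $e_j$ to \eqref{eq:Lowest} and using $[e_j,N]=e_{j+1}$ now gives $e_{j+1}Q=0$. The claim follows, and it contradicts $U_k\ne0$.

So $k=1$ and $Q=\sum_{j\ge1}(\partial_za_j+a_{j-1})p_j$. The coefficient of $p_j$ in \eqref{eq:Lowest} is \eqref{eq:Rec}. With $\mu\ne0$, the cases $j=n+1$ and $j=n$ show that $a_n$ and $a_{n-1}$ are holomorphic. Finally, $a_n$ is a nonzero entire function of weighted degree $d-n$, so $n\ge d$ and $a_n$ is a multiple of $z^{n-d}$.
\end{proof}

\begin{lem}\label{lem:Poly}
Let $U\in\mcu_d$. Then one of the following holds.
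\begin{enumerate}
\item[(a)] $U=a(z)p_1$ with $a$ holomorphic.
\item[(b)] $d\ge2$, $\mce(U)=0$, and $U$ is a polynomial in $p$ with constant coefficients whose linear part is a nonzero multiple of $p_d$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that $U\ne0$, and keep the notation of Lemma \ref{lem:Linear}. For holomorphic $a$ we have
\begin{equation}\label{eq:FirstOrder}
\mce(a(z)p_1)=-a'(z)f.
\end{equation}
If $n=1$, then $U-a_1p_1$ is therefore an element of $\mcu_d$ with no linear part. It must vanish, which is (a).

Let $n\ge2$ and $W=\partial_z^{n-d}U\in\mcu_n$. In $W_1$ the coefficient of $p_n$ is a nonzero constant, and that of $p_{n-1}$ is holomorphic. So the linear part of $\partial_zW\in\mcu_{n+1}$ involves only $p_j$ with $j<n$, and that of $\partial_{\zb}W\in\mcu_{n-1}$ only $p_j$ with $j<n-1$. By Lemma \ref{lem:Linear} both functions vanish. Thus $W$ is an entire function of $p$ alone, of weighted degree $n$, and hence a polynomial. Also $\mce(W)=0$, because it depends only on $u$ and has weighted degree $n\neq0$.

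If $1,f,f_u$ are linearly independent, then \eqref{eq:Rec} with $\mu=0$ and $j=n-1$ gives $\partial_za_n=0$. So $n=d$ and $U=W$, which is (b).

Otherwise \eqref{eq:Dependent} gives $f=c+c'e^{ru}$ with nonzero constants $c,c',r$. Then $\Db W=-c\,e_1W-c'e^{ru}S$ for some polynomial $S$ in $p$, and
\[
0=\mce(W)=-c\,De_1W-c'e^{ru}(DS+rp_1S-rW).
\]
The two summands vanish separately. By Lemma \ref{lem:Top} the first gives $e_1W=0$, since $e_1W$ has weighted degree $n-1>0$. The second shows that the part of $W$ of highest degree is $p_1$ times that of $S$. These statements are incompatible with $W\ne0$, so this case does not occur.
\end{proof}

\begin{lem}\label{lem:Vd}
We have $V_0=\C q$. For $d\ge1$, every nonzero element of $V_d$ is a polynomial in $p$ with constant coefficients whose linear part is a nonzero multiple of $p_d$. In particular $\dim V_d\le1$.
\end{lem}
\begin{proof}
For fixed $z$, a function $P\in V_d$ is pluriharmonic in $p$. So there is a unique decomposition $P=U+\ol{U'}+R(z,\zb)$ in which $U$ and $U'$ are holomorphic in $p$ and vanish at $p=0$. The summands are smooth, since for example $U=\int_0^1\sum_jp_j\,(e_jP)(z,\zb,tp)\,\ed t$, and by uniqueness they have weighted degree $d$. In
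\[
\mce(U)+\ol{\mce(U')}+\mce(R)=0
\]
the three terms are respectively holomorphic, antiholomorphic and constant in $p$, so all three are constant in $p$. Thus $U\in\mcu_d$ and $U'\in\mcu_{-d}$.

If $U$ or $U'$ is of type (b) in Lemma \ref{lem:Poly}, subtract the corresponding summand from $P$. What remains is a function $P'=ap_1+\bar b\pb_1+R$ with $\mce(P')=0$, where $a$ and $b$ are holomorphic in $z$. By \eqref{eq:FirstOrder},
\[
R_{z\zb}+f_uR=(a'+\ol{b'})f.
\]
The operator $\partial_z\partial_{\zb}$ kills the right side, so $R_{z\zb z\zb}+f_uR_{z\zb}=0$. As $f_u$ is not constant, $R_{z\zb}=0$. The independence of $f$ and $f_u$ then gives $R=0$ and $a'=-\ol{b'}$, which forces $a'$ to be constant. Hence $P'$ is a linear combination of $\pb_1$, $q$ and $p_1$, whose weighted degrees are $-1$, $0$ and $1$.

For $d=0$ or $d=1$ we have $P=P'$, a multiple of $q$ or of $p_1$. For $d\ge2$ we have $P'=0$, so $P$ is zero or of type (b).
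\end{proof}

\begin{lem}\label{lem:Key}
If $d\ge1$ and $P\in V_d$ is nonzero, then $d$ is odd and $\Phi_P$ is closed.
\end{lem}
\begin{proof}
Scale $P$ so that its linear part is $p_d$. Put $G=P\,Dq$ and $H=q\,\Db P$. Then
\[
\Db G-DH=P\,\mce(q)-q\,\mce(P)=0,
\]
so Lemma \ref{lem:Parts} applies. We have $Dq=p_1+zp_2+\zb f$, and $\ol{\Eu}(H)=-\zb\,\Db P$ because $\Db P$ involves no $\pb_j$. Therefore
\[
A=\Eu\bigl((p_1+zp_2)P\bigr)+\zb\,\bigl(\Eu(fP)+\Db P\bigr)
\]
lies in $V$, and $\Phi_A$ is closed. Since $A$ has weighted degree $d$, Lemma \ref{lem:Vd} gives $A=cP$ for a constant $c$.

Both sides of $A=cP$ are polynomials in $z$, $\zb$ and $p$. Compare the terms that are linear in $p$ and free of $\zb$. On polynomials in $z$ and $p$ the operator $\Eu$ lowers the degree by one, so by the product rule
\begin{equation}\label{eq:Key}
\begin{split}
c\,p_d=\Eu\bigl((p_1+zp_2)p_d\bigr)&=p_d-D(zp_d)+(-D)^{d-1}(p_1+zp_2)\\
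&=-zp_{d+1}+(-1)^{d-1}(zp_{d+1}+d\,p_d).
\end{split}
\end{equation}
The terms in $zp_{d+1}$ must cancel, so $d$ is odd. Then $c=d$, and $\Phi_P=\frac1d\Phi_A$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Item (1) follows from Lemmas \ref{lem:Vd} and \ref{lem:Key} and conjugation.

By Lemma \ref{lem:Key}, its conjugate and Example \ref{ex:q}, the injection $P\mapsto\Phi_P$ takes $V_d$ into $\mcc_d$. It is onto by Proposition \ref{prop:Normal}. The map $\Phi_P\mapsto\vp_P$ from $\mcc_d$ to $\mch^1_d$ is onto by definition, and by \eqref{eq:Cartan} it has $\ed$ as a left inverse. This proves (2).

It remains to find the prolongation on which each $\mcc_d$ first appears. The space $\mcc_0$ is defined on $\M{0}$ by Example \ref{ex:q}. Let $d\ge1$ and $0\ne P\in V_d$. By Lemma \ref{lem:Vd}, $B(\bar P)=0$, and $B^{ij}(P)$ is a polynomial in $p$ of weighted degree $d-i-j$, which is zero unless $i+j\le d$. Moreover $J\ed P=\mo\,(\ed P-2(\Db P)\zetab)$. So $\Phi_P$ is defined on $\M{d-1}$. It is not defined on any earlier prolongation, because $\Phi_P(e_0,e_d)=-\frac{\mo}{2}e_dP\ne0$. The same holds for its conjugate.

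Now let $\Phi\in\mcc_{(k)}\otimes\C$. Its $d$th Fourier coefficient with respect to the circle action is closed, in normal form and defined on $\M{k}$. It therefore lies in $\mcc_d$ and vanishes for $|d|>k+1$. Hence
\[
\mcc_{(k)}\otimes\C=\bigoplus_{|d|\le k+1}\mcc_d,
\]
and $\dim_\R(\mcc_{(k)}/\mcc_{(k-1)})=2\dim_\C V_{k+1}$ for $k\ge1$. Items (3) and (4) now follow from (1).
\end{proof}

\section{Concluding remarks}\label{sec:Remarks}
Neither half of \eqref{eq:Hyp} can be dropped. Since $\mce(p_2)=-f_{uu}p_1^2$, an affine potential has $p_2\in V_2$. If $f_u=rf$ with $r\ne0$, then $1+rzp_1\in V_0$ by \eqref{eq:FirstOrder}. Thus Theorem \ref{thm:Main}(1) holds for a smooth potential if and only if \eqref{eq:Hyp} does.

The necessary condition of \cite[Theorem 9.1]{FG} comes from the next term of the same expansion. Let $P\in V_d$ have linear part $p_d$, with $d\ge2$, and consider the quadratic part of
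\[
\mce(P)=f_uP-\sum_{j\ge1}T^{j-1}e_jDP.
\]
The quadratic part of $T^d$ contributes $f_{uu}$ times a nonzero quadratic form in $p$. Every other contribution is $f$ or $f_u$ times a quadratic form with constant coefficients. So $f_{uu}$ is a linear combination of $f$ and $f_u$.

Theorem \ref{thm:Main} does not say which odd degrees occur for a given potential. That question is answered by recursions, for $f_{uu}$ proportional to $f$ in \cite{PS,FG} and for the Tzitzeica equation in \cite{Fox}.

\end{document}
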